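\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\SQ}[1]{\text{SQ}_{<#1}}
\newcommand{\ASQ}[1]{\text{ASQ}_{<#1}}
\newcommand{\PSQ}[1]{(1,{<}1)\text{-SQ}_{<#1}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
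\numberwithin{equation}{section}

\begin{document}

\title{Transfinite square renormings and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca asked whether every Banach space containing $c_0(\kappa)$ can be renormed to be $<\kappa$-square. We settle this question for every successor cardinal: the answer is affirmative if, and only if, some proper $\kappa$-complete ideal on $\kappa$ has a lifting. For $\kappa=\aleph_1$ this means that Kat\v etov's problem on points of continuity has a solution of cardinality $\aleph_1$. As a consequence, the renorming statement for $c_0(\omega_1)$ is independent of ZFC, with consistency strength between one Woodin cardinal and infinitely many. We also show that $\ell_\infty(\kappa)$ always admits such a norm and that, under GCH, a slightly weaker property characterises the containment of $c_0(\kappa)$ for every uncountable $\kappa$.
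\end{abstract}

\maketitle

\section{Introduction}

The presence of $\ell_1$ or $c_0$ in a Banach space can be read off from the shapes that its unit ball can be given. By a theorem of Godefroy \cite{God}, a Banach space contains $\ell_1$ exactly when it has an equivalent octahedral norm. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{BLR} obtained the corresponding result for $c_0$ and almost square norms. Godefroy's theorem has an exact transfinite form, provable in ZFC \cite{AMR}: for uncountable $\kappa$, a space $X$ contains $\ell_1(\kappa)$ if, and only if, it has an equivalent norm such that every subspace $Y$ of density less than $\kappa$ admits a unit vector $w$ with
\[
\nn{y+rw}=\nn y+|r|\quad\text{for all $y\in Y$ and $r\in\mathbb R$.}
\]

Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca \cite{ACLLR} introduced the natural counterpart for $c_0(\kappa)$. A norm is \emph{$<\kappa$-square} ($\SQ\kappa$, for short) if every set $A$ of fewer than $\kappa$ unit vectors admits a unit vector $w$ with
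\[
\nn{x\pm w}\leq1\quad\text{for all $x\in A$.}
\]
Such a norm produces a copy of $c_0(\kappa)$, and the central question of \cite{ACLLR} is whether every space containing $c_0(\kappa)$ has an equivalent $\SQ\kappa$ norm. For regular uncountable $\kappa$, they proved this for spaces of density $\kappa$ \cite[Theorem 3.6]{ACLLR}. They also renormed $\ell_\infty(\lambda)$ when $\lambda$ carries a non-principal $\kappa$-complete ultrafilter \cite[Proposition 3.5]{ACLLR}, leaving the case of $\ell_\infty(\kappa)$ open.

The purpose of this paper is to answer the question for all successor cardinals. Unlike the theorem for $\ell_1(\kappa)$, the expected theorem for $c_0(\kappa)$ turns out to be a large cardinal principle.

The paper is organised as follows. In Section~\ref{sec:first} we show that the answer is affirmative whenever a proper $\kappa$-complete ideal on $\kappa$ has a lifting, and that no hypothesis is needed for $\ell_\infty(\kappa)$. We then state the main result, Theorem~\ref{thm:main}: at successor cardinals the lifting is also necessary. Ideals with a lifting were studied by Kunen, Szyma\'nski and Tall \cite{KST} and by Shelah \cite{She}. Their motivation was Kat\v etov's problem, which asks for a Hausdorff space without isolated points on which every real function has a point of continuity. For $\kappa=\aleph_1$, the renorming question is equivalent to this problem for spaces of cardinality $\aleph_1$.

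The proof of necessity has two parts. In Section~\ref{sec:test} we construct, in ZFC, a single space $X_\kappa\supset c_0(\kappa)$, and we extract a family of measures from an arbitrary $\SQ\kappa$ norm on it. In Section~\ref{sec:measures} we turn these measures into a lifting.

In Section~\ref{sec:large} we deduce that an affirmative answer for $\aleph_1$ is consistent relative to infinitely many Woodin cardinals, and that it implies the consistency of one. In Section~\ref{sec:param} we show that all of this strength comes from the exact constants in the definition. Under GCH, the spaces containing $c_0(\kappa)$ are precisely those with an equivalent $\PSQ\kappa$ norm.

\textbf{Terminology.} All Banach spaces are real. We write $\chi_B$ for the characteristic function of a set $B$, and $a\vee b$ for the maximum of $a$ and $b$. We identify $\ell_\infty(\kappa)^*$ with the bounded finitely additive measures on $\mathcal P(\kappa)$. Results of \cite{ACLLR} are numbered as in the arXiv version.

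An \emph{ideal on $\kappa$} is always assumed to contain the singletons. An ideal $I$ is \emph{proper} if $\kappa\notin I$, and \emph{$\kappa$-complete} if it is closed under unions of fewer than $\kappa$ sets. Its members are called \emph{null} and the other sets \emph{positive}. An \emph{antichain} is a family of positive sets with pairwise null intersections. The ideal is \emph{saturated} if there is no antichain of size $\kappa^+$. It is \emph{dense} if there are $\kappa$ positive sets such that every positive set contains one of them up to a null set.

\section{Ideals with a lifting and first examples}\label{sec:first}

\begin{definition}
A \emph{lifting} for a proper ideal $I$ on $\kappa$ is a Boolean homomorphism $\rho:\mathcal P(\kappa)\to\mathcal P(\kappa)$ which vanishes on $I$ and satisfies $\rho(B)\triangle B\in I$ for every $B\subset\kappa$.
\end{definition}

Through the formula $\rho(B)=\{\alpha:B\in U_\alpha\}$, a lifting is the same thing as a family $(U_\alpha)_{\alpha<\kappa}$ of ultrafilters on $\kappa$, each disjoint from $I$, such that
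\begin{equation}\label{eq:lift}
\{\alpha\in B:B\notin U_\alpha\}\in I\quad\text{for every $B\subset\kappa$.}
\end{equation}
These ultrafilters are non-principal. The following example is a simple relative of Shelah's lifting theorem for layered ideals \cite{She}.

\begin{example}\label{ex:dense}
Every proper $\kappa$-complete dense ideal $I$ on $\kappa$ has a lifting. Indeed, let $(D_\xi)_{\xi<\kappa}$ witness density. Let $N_\xi\in I$ be the union of all null finite intersections of sets $D_\zeta$ with $\zeta\leq\xi$. For each $\alpha$, the finite intersections of the family $\{D_\xi:\alpha\in D_\xi\setminus N_\xi\}$ are positive, so this family extends to an ultrafilter $U_\alpha$ disjoint from $I$. Suppose that $T:=\{\alpha\in B:B\notin U_\alpha\}$ is positive. Take $\xi$ with $D_\xi\setminus T\in I$ and $\alpha\in (D_\xi\cap T)\setminus N_\xi$. Then $D_\xi\in U_\alpha$ and $D_\xi\setminus B\in I$, so $B\in U_\alpha$, a contradiction.
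\end{example}

The norm in the next proof is the one used in \cite[Theorem 3.6]{ACLLR}. The lifting allows us to remove the restriction on the density.

\begin{proposition}\label{prop:suff}
Let $\kappa$ be uncountable, and suppose that some proper $\kappa$-complete ideal $I$ on $\kappa$ has a lifting. Then every Banach space $X$ containing an isomorphic copy of $c_0(\kappa)$ admits an equivalent $\SQ\kappa$ norm.
\end{proposition}

\begin{proof}
Let $S$ be an isomorphism from a subspace $E\subset X$ onto $c_0(\kappa)$, and extend it to an operator $T:X\to\ell_\infty(\kappa)$. With $(U_\alpha)$ as in \eqref{eq:lift}, put
\[
Dx(\alpha):=Tx(\alpha)-\lim_{U_\alpha}Tx,\qquad \nn x:=\|x\|_{X/E}\vee\|Dx\|_\infty .
\]
Note that $D|_E=S$. Given $x\in X$, choose $y\in E$ with $\|x-y\|\leq2\|x\|_{X/E}$. Then $\|y\|\leq\|S^{-1}\|(\|Dx\|_\infty+2\|D\|\|x\|_{X/E})$, so $\nn\cdot$ is an equivalent norm.

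Applying \eqref{eq:lift} to the sets $\{Tx<q\}$ and $\{Tx>q\}$, for $q\in\mathbb Q$, we see that $Dx$ vanishes outside a null set. Hence, if $A\subset X$ and $|A|<\kappa$, there is $\alpha$ with $Dx(\alpha)=0$ for all $x\in A$. The vector $w:=S^{-1}e_\alpha$ satisfies $\nn w=1$ and $\nn{x\pm w}=\nn x\vee1$ for all $x\in A$.
\end{proof}

Since $\ell_\infty(\kappa)$ is injective, one might expect it to be the hardest space to renorm. This is not so.

\begin{proposition}\label{prop:linfty}
For every uncountable $\kappa$, the space $\ell_\infty(\kappa)$ admits an equivalent $\SQ\kappa$ norm.
\end{proposition}

\begin{proof}
An independent family of subsets of $\kappa$ gives vectors $(w_i)_{i<2^\kappa}$ in $\ell_\infty(\kappa)$ isometrically equivalent to the basis of $\ell_1(2^\kappa)$. Let $A\subset\ell_\infty(\kappa)$ with $|A|<\kappa$. Call $i$ \emph{bad for $A$} if $\|w_i+v-y\|<1/2$ for some $v\in\spn\{w_j:j\neq i\}$ and some rational linear combination $y$ of elements of $A$. If the same $y$ also serves for $i'\neq i$, with the vector $v'$, then $\|w_i+v-w_{i'}-v'\|<1$, so $w_{i'}$ occurs in $v$. Thus each $y$ serves for finitely many indices, and at most $\kappa$ indices are bad for $A$.

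There are $2^\kappa$ such sets $A$, so we can recursively choose distinct indices $i(A)$ with $i(A)$ not bad for $A$. By Hahn--Banach, there are functionals $\phi_A$ of norm at most $2$ which take the value $1$ at $w_{i(A)}$ and vanish on $A$ and on all the other $w_j$.

Identify $\ell_\infty(\kappa)$ with $X:=\ell_\infty(\kappa,\ell_\infty(\kappa))$, put $E:=c_0(\kappa,\ell_\infty(\kappa))$, and consider the equivalent norm
\[
\nn x:=2\|x\|_{X/E}\vee\tfrac12\|x\|\vee\bigvee_{\xi,A}|\phi_A(x(\xi))|.
\]
If $\nn x=1$, then $\|x(\xi)\|\leq1$ for all but finitely many $\xi$. So, given a set $H$ of fewer than $\kappa$ unit vectors, there is $\xi$ with $\|x(\xi)\|\leq1$ for all $x\in H$. Put $A:=\{x(\xi):x\in H\}$, and let $w\in E$ equal $w_{i(A)}$ at $\xi$ and $0$ elsewhere. Then $\nn w=1$ and $\nn{x\pm w}\leq1$ for all $x\in H$.
\end{proof}

We can now state the main result. The space $X_\kappa$ in (ii) is defined in the next section.

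\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable successor cardinal. The following are equivalent:
\begin{itemize}
\item[(i)] Every Banach space containing an isomorphic copy of $c_0(\kappa)$ admits an equivalent $\SQ\kappa$ norm.
\item[(ii)] $X_\kappa$ admits an equivalent $\SQ\kappa$ norm.
\item[(iii)] Some proper $\kappa$-complete ideal on $\kappa$ has a lifting.
\item[(iv)] There is a Hausdorff space of cardinality $\kappa$, without isolated points, which is not a union of fewer than $\kappa$ sets with empty interior.
\end{itemize}
If $\kappa=\aleph_1$, they are also equivalent to:
\begin{itemize}
\item[(v)] There is a Hausdorff space of cardinality $\aleph_1$, without isolated points, on which every real function has a point of continuity.
\end{itemize}
\end{theorem}

The passage between (iii), (iv) and (v) is essentially contained in \cite{KST}, and we include it for completeness. The main work is the implication (ii)$\implies$(iii).

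\section{A test space for transfinite square renormings}\label{sec:test}

In this section and the next, $\kappa=\mu^+$ with $\mu$ infinite, and a set is \emph{small} if it has cardinality at most $\mu$.

Let $\pi:\ell_\infty(\kappa)\to\ell_\infty(\kappa)/c_0(\kappa)$ be the quotient map. Let $(e_B)_{B\subset\kappa}$ be the basis of $\ell_1(\mathcal P(\kappa))$, and let $Q$ be the norm-one operator on this space given by $Qe_B:=\pi(\chi_B)$. For $n\geq1$, denote by $Z_n$ the space $\ell_1(\mathcal P(\kappa))$ with the equivalent norm
\[
\|z\|_{(n)}:=\|Qz\|\vee\tfrac1n\|z\|_1 .
\]
Let $Z$ be the $\ell_1$-sum of the spaces $Z_n$. Being an $\ell_1$-sum of Schur spaces, $Z$ has the Schur property. (Covering a given space by a Schur space of this type is a known device; compare \cite{Kal}.) Define
\[
X_\kappa:=\Big\{(x,(z_n))\in\ell_\infty(\kappa)\oplus_\infty Z:\ \pi(x)=\sum_nQz_n\Big\}.
\]
The kernel of the projection $R:X_\kappa\to Z$ is an isometric copy of $c_0(\kappa)$, which we identify with $c_0(\kappa)$. For $B\subset\kappa$ and $n\geq 1$, let $x_{B,n}\in B_{X_\kappa}$ be the pair formed by $\chi_B$ and the vector $e_B$ of the summand $Z_n$.

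The space has two features. Its quotient by $c_0(\kappa)$ is a Schur space, and yet its functionals behave like measures on $\kappa$.

\begin{lemma}\label{lem:measure}
For every $\phi\in X_\kappa^*$ there is $\sigma_\phi\in\ell_\infty(\kappa)^*$ which agrees with $\phi$ on $c_0(\kappa)$ and satisfies $\|\sigma_\phi\|\leq\|\phi\|$ and
\[
|\sigma_\phi(B)|\leq\sup_n|\phi(x_{B,n})|\quad\text{for all $B\subset\kappa$.}
\]
\end{lemma}

\begin{proof}
If $(x,z)\in X_\kappa$ with $z\in Z_n$, then $\|Qz\|\leq\|x\|_\infty$, so $\|(x,z)\|=\|x\|_\infty\vee\frac1n\|z\|_1$. By Hahn--Banach, on such pairs we can write $\phi(x,z)=\sigma_n(x)+\tau_n(z)$, where $\sigma_n\in\ell_\infty(\kappa)^*$, $\|\sigma_n\|\leq\|\phi\|$ and $|\tau_n(z)|\leq\frac1n\|\phi\|\|z\|_1$. Thus $\sigma_n=\phi$ on $c_0(\kappa)$ and $|\sigma_n(B)-\phi(x_{B,n})|\leq\|\phi\|/n$. Let $\sigma_\phi$ be a weak$^*$ cluster point of $(\sigma_n)$.
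\end{proof}

For the rest of the section, suppose that $\nn\cdot$ is an equivalent $\SQ\kappa$ norm on $X_\kappa$, scaled so that $\nn\cdot\leq\|\cdot\|$. Let $K\subset B_{X_\kappa^*}$ be its dual unit ball. For $\phi\in K$, define $a_\phi\in\ell_1(\kappa)$ by $a_\phi(\alpha):=\phi(e_\alpha)$.

\begin{lemma}\label{lem:witness}
For every small $\mathscr A\subset\mathcal P(\kappa)$ there are $w\in c_0(\kappa)$ and $\phi_0\in K$ such that $\phi_0(w)=1$ and
\begin{equation}\label{eq:witness}
|\sigma_\phi(B)|\leq1-\phi(w)\quad\text{for all $\phi\in K$ and $B\in\mathscr A$.}
\end{equation}
\end{lemma}

\begin{proof}
Call $w$ a \emph{witness} for a set $A$ if $\nn w=1$ and $\nn{w\pm x}\leq1$ for all $x\in A$. By convexity, every small subset of the unit ball of $\nn\cdot$ has a witness.

We claim that there is a countable subset $A_0$ of this ball all of whose witnesses lie in $c_0(\kappa)$. Otherwise, we can recursively choose vectors $w_\xi\notin c_0(\kappa)$, for $\xi<\omega_1$, such that $w_\xi$ is a witness for all finite sums $\pm w_{\xi_1}\pm\dots\pm w_{\xi_k}$ with $\xi_1<\dots<\xi_k<\xi$. All these sums lie in the ball, by induction. Hence every sequence of distinct $w_\xi$'s is weakly null. But infinitely many of the non-zero vectors $Rw_\xi$ have norm greater than some $\e>0$. This contradicts the Schur property of $Z$.

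Now let $w$ be a witness for $A_0\cup\{x_{B,n}:B\in\mathscr A,\ n\geq1\}$, and let $\phi_0\in K$ norm $w$. Then $w\in c_0(\kappa)$ and $\phi(w)+|\phi(x_{B,n})|\leq1$ for $\phi\in K$, so \eqref{eq:witness} follows from Lemma~\ref{lem:measure}.
\end{proof}

The functional $\phi_0$ depends on $\mathscr A$, and there are too many possibilities for it. The next lemma replaces it with a functional from a small list attached to a single coordinate. Here it is essential that \eqref{eq:witness} has no error term.

\begin{lemma}\label{lem:select}
There is an increasing family $(K(\alpha))_{\alpha<\kappa}$ of non-empty small subsets of $K$ with the following property. For every small $\mathscr A\subset\mathcal P(\kappa)$ there are $\gamma<\kappa$ and $\phi\in K(\gamma)$ such that
\[
\sup_{B\in\mathscr A}|\sigma_\phi(B)|<\frac14\sum_{\alpha\geq\gamma}|a_\phi(\alpha)|.
\]
\end{lemma}

\begin{proof}
For $\beta<\kappa$, consider the map $\theta_\beta:K\to\ell_1(\beta)\oplus_1\mathbb R$ given by
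\[
\theta_\beta(\phi):=\Big(a_\phi|_\beta,\ \sum_{\alpha\geq\beta}|a_\phi(\alpha)|\Big).
\]
The target space has density at most $\mu$, so there is a small $K_\beta\subset K$ such that $\theta_\beta(K_\beta)$ is dense in $\theta_\beta(K)$. Let $C$ consist of $0$ and of the limit ordinals $\delta<\kappa$ such that $\supp a_\phi\subset\delta$ whenever $\beta<\delta$ and $\phi\in K_\beta$. The supports are countable and $\kappa$ is regular, so $C$ is closed and unbounded. Let $K(\alpha)$ be the union of the sets $K_\beta$ with $\beta$ smaller than the first element of $C$ above $\alpha$.

Given $\mathscr A$, take $w$ and $\phi_0$ from Lemma~\ref{lem:witness}. Let $\delta$ be the least element of $C$ with $\supp a_{\phi_0}\subset\delta$. Since $a_{\phi_0}\neq0$, the ordinal $\delta$ is a non-zero limit. As $w\in c_0(\kappa)$, there is $\beta<\delta$ such that $|w|\leq1/10$ on $[\beta,\delta)$. Put
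\[
\gamma:=\max(C\cap[0,\beta]),\qquad m(\phi):=\sum_{\alpha\geq\gamma}|a_\phi(\alpha)|.
\]
Then $K_\beta\subset K(\gamma)$, and $m(\phi_0)>0$ by the minimality of $\delta$.

For $\eta>0$, choose $\phi\in K_\beta$ with $\|\theta_\beta(\phi)-\theta_\beta(\phi_0)\|<\eta$. Then $\supp a_\phi\subset\delta$ and $|m(\phi)-m(\phi_0)|<\eta$. Splitting the following sum at $\beta$, we get
\[
1-\phi(w)=\sum_{\alpha<\delta}\big(a_{\phi_0}(\alpha)-a_\phi(\alpha)\big)w(\alpha)\leq\eta\|w\|_\infty+\frac{2m(\phi_0)+\eta}{10}.
\]
If $\eta$ is small enough, the right-hand side is less than $(m(\phi_0)-\eta)/4$, hence less than $m(\phi)/4$. Now apply \eqref{eq:witness}.
\end{proof}

Let us isolate the combinatorial content of these lemmas.

\begin{definition}
A \emph{system} is a family $\nu=(\nu_\alpha)_{\alpha<\kappa}$ of non-negative finitely additive measures on $\mathcal P(\kappa)$ which have mass at most $1$ and vanish on finite sets. Given $c>0$, we say that a set $A\subset\kappa$ is
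\begin{itemize}
\item[(a)] \emph{$c$-thin} if $\nu_\alpha(A)<c$ for all $\alpha\in A$,
\item[(b)] \emph{$c$-thick} if $A\neq\emptyset$ and $\nu_\alpha(A)\geq c$ for all $\alpha\in A$.
\end{itemize}
We denote by $I_c(\nu)$ the family of all unions of at most $\mu$ many $c$-thin sets.
\end{definition}

Singletons and subsets of $c$-thin sets are $c$-thin. Thus $I_c(\nu)$ is a $\kappa$-complete ideal, possibly improper.

\begin{proposition}\label{prop:system}
If $X_\kappa$ admits an equivalent $\SQ\kappa$ norm, then there are a system $\nu$ and $c>0$ such that $I_c(\nu)$ is proper.
\end{proposition}

\begin{proof}
For $\phi\in K$, write $\sigma_\phi=a_\phi+\lambda_\phi$, where $\lambda_\phi$ vanishes on finite sets. Its variation $|\lambda_\phi|$ also vanishes on finite sets and has mass at most $1$. Enumerate $K(\alpha)=\{\phi_{\alpha,\xi}:\xi<\mu\}$ and consider the systems $\nu^\xi:=(|\lambda_{\phi_{\alpha,\xi}}|)_{\alpha<\kappa}$.

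Suppose that $\kappa\in I_{1/k}(\nu^\xi)$ for all $\xi<\mu$ and $k\geq1$. Let $\mathscr A$ be a small algebra of sets containing the thin sets of one such covering for each $(\xi,k)$. As $\kappa\leq2^\mu$, we may assume that $\mathscr A$ separates the points of $\kappa$. By construction,
\begin{equation}\label{eq:inf}
\inf\{|\lambda_\phi|(B):\alpha\in B\in\mathscr A\}=0\quad\text{whenever $\phi\in K(\alpha)$.}
\end{equation}
Take $\gamma$ and $\phi$ from Lemma~\ref{lem:select}, and put $m:=\sum_{\alpha\geq\gamma}|a_\phi(\alpha)|>0$. Choose a finite $F\subset[\gamma,\kappa)$ with $|\sum_{\alpha\in F}a_\phi(\alpha)|>m/3$. Since $\phi\in K(\alpha)$ for all $\alpha\in F$, \eqref{eq:inf} gives $B\in\mathscr A$ containing $F$ with $|\lambda_\phi|(B)<m/24$. Since $\mathscr A$ separates points, we can shrink $B$ so that also $\sum_{\alpha\in B\setminus F}|a_\phi(\alpha)|<m/24$. Then $|\sigma_\phi(B)|>m/3-m/12=m/4$, a contradiction.
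\end{proof}

\section{From measures to liftings}\label{sec:measures}

We now have to replace the measures of Proposition~\ref{prop:system} with ultrafilters. To do so, we first find a saturated ideal.

\subsection{Thin and thick sets}

\begin{lemma}\label{lem:basic}
Let $\nu$ be a system, $c,\e>0$ and $d\geq0$.
\begin{itemize}
\item[(a)] Every set $A\notin I_{c+\e}(\nu)$ contains a $c$-thick set.
\item[(b)] Let $\mathscr W\subset I_c(\nu)$ be a disjoint family such that $\nu_\alpha(\kappa\setminus W)\leq d$ whenever $\alpha\in W\in\mathscr W$. Then $\bigcup\mathscr W\in I_{c+d}(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). Suppose that $A$ contains no $c$-thick set. By recursion, we can enumerate $A$ without repetitions as $(\alpha_\xi)$ so that $\nu_{\alpha_\xi}(\{\alpha_\zeta:\zeta\geq\xi\})<c$ for all $\xi$. Fix $n>1/\e$ and colour $A$ recursively with $n$ colours, giving $\alpha_\xi$ a colour such that the earlier points of that colour have $\nu_{\alpha_\xi}$-measure at most $1/n$. Each colour class is $(c+\e)$-thin, so $A\in I_{c+\e}(\nu)$.

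(b). Write each $W\in\mathscr W$ as a union of $c$-thin sets $N_{W,\xi}$, for $\xi<\mu$. Then each set $\bigcup_WN_{W,\xi}$ is $(c+d)$-thin.
\end{proof}

\begin{lemma}\label{lem:two}
Let $J$ be a $\kappa$-complete ideal on $\kappa$, $S_0\notin J$, $\lambda$ a system and $d>0$. Suppose that every subset of $S_0$ which is $d$-thin for $\lambda$ belongs to $J$. Then there is a $J$-positive $S\subset S_0$ such that, among any $\kappa^+$ many $J$-positive subsets of $S$, there are two whose intersection is not in $\bigcap_{\e>0}I_\e(\lambda)$.
\end{lemma}

\begin{proof}
Let $s$ be the infimum of those $b$ for which $S_0$ has a $J$-positive $b$-thin subset. Then $d\leq s\leq1$. Choose $b$ with $0.9b<s<b$ and a $J$-positive $b$-thin set $S\subset S_0$. Define a system $\lambda'$ by $\lambda'_\alpha(B):=\lambda_\alpha(B\cap S)/b$ for $\alpha\in S$, and $\lambda'_\alpha:=0$ otherwise. From now on, thin and thick refer to $\lambda'$. By the choice of $b$, every subset of $S$ in $I_{0.9}(\lambda')$ belongs to $J$.

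Let $W$ be the union of a maximal disjoint family of $0.6$-thick subsets of $S$ belonging to $I_{0.1}(\lambda')$. By Lemma~\ref{lem:basic}(b), $W\in I_{0.5}(\lambda')$, so $W\in J$.

Let $A_\xi\subset S$ be $J$-positive, for $\xi<\kappa^+$. By Lemma~\ref{lem:basic}(a), each $A_\xi\setminus W$ contains a $0.8$-thick set $O_\xi$. There are only $\kappa$ points, so $O_\xi\cap O_\zeta\neq\emptyset$ for some $\xi\neq\zeta$. This intersection is $0.6$-thick and disjoint from $W$. By maximality it is not in $I_{0.1}(\lambda')$. Hence $A_\xi\cap A_\zeta\notin I_{0.1b}(\lambda)$.
\end{proof}

\subsection{Saturation}

The first step of the next proof combines Ulam's matrix with a dichotomy which is standard in the structure theory of ideals (see \cite{BTW}).

\begin{proposition}\label{prop:sat}
If $I:=I_c(\nu)$ is proper, then it is contained in a proper $\kappa$-complete saturated ideal.
\end{proposition}

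\begin{proof}
Suppose not. Then every positive set $S$ contains an antichain of size $\kappa^+$, since otherwise the ideal $\{B:B\cap S\in I\}$ would do.

\textbf{First step:} There are a positive set $A$ and a map $f:A\to\kappa$ with null fibres such that every positive $S\subset A$ contains $\kappa^+$ positive sets, with $f$ bounded on the intersection of any two of them.

Assume first that there are a positive $A$ and $f:A\to\kappa$ with null fibres such that no restriction of $f$ to a positive set has small fibres. Then $\{\alpha\in A:\alpha\leq g(f(\alpha))\}$ is null for every $g:\kappa\to\kappa$. By diagonalisation, there are functions $g_\xi:\kappa\to\kappa$, for $\xi<\kappa^+$, any two of which agree only on a bounded set. Fix injections $u_\alpha:\alpha\to\mu$ and a positive $S\subset A$. For each $\xi$, by $\kappa$-completeness, there is $i_\xi<\mu$ such that
\[
S_\xi:=\{\alpha\in S:g_\xi(f(\alpha))<\alpha\text{ and }u_\alpha(g_\xi(f(\alpha)))=i_\xi\}
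\]
is positive. We may assume that all the $i_\xi$ are equal. Then $g_\xi\circ f=g_\zeta\circ f$ on $S_\xi\cap S_\zeta$, so $f$ is bounded there if $\xi\neq\zeta$.

In the remaining case, every map from a positive set to $\kappa$ with null fibres has small fibres on some positive subset. We take $A:=\kappa$ and let $f$ be the identity. Given a positive $S$, let $(A_\xi)_{\xi<\kappa^+}$ be an antichain of subsets of $S$. For $\kappa\leq\xi<\kappa^+$, enumerate $\xi=\{\zeta_k:k<\kappa\}$ and put
\[
h(\alpha):=\min\big(\{\alpha\}\cup\{k:\alpha\in A_{\zeta_k}\}\big)\quad\text{for $\alpha\in A_\xi$.}
\]
The fibre $h^{-1}(k)\subset\{k\}\cup(A_\xi\cap A_{\zeta_k})$ is null, so $h$ has small fibres on a positive set $S_\xi\subset A_\xi$. As $h\leq k$ on $S_\xi\cap A_{\zeta_k}$, this intersection is small. Hence the sets $S_\xi$ have pairwise bounded intersections.

\textbf{Second step:} The first step contradicts Lemma~\ref{lem:two}.

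Put $W_k:=f^{-1}(k)$. For $\alpha\in W_k$, define
\[
\nu'_\alpha(B):=\nu_\alpha(B\cap W_k),\qquad\lambda_\alpha(B):=\nu_\alpha(B\setminus W_k),
\]
and let both measures be $0$ for $\alpha\notin A$. Each $W_k$ belongs to $I_c(\nu)\subset I_c(\nu')$. By Lemma~\ref{lem:basic}(b) with $d=0$, we get $A\in I_c(\nu')$. So some $I$-positive subset $N$ of $A$ is $c$-thin for $\nu'$. By countable completeness, there is $d>0$ such that $S_0:=\{\alpha\in N:\nu'_\alpha(N)<c-d\}$ is $I$-positive.

Every subset of $S_0$ which is $d$-thin for $\lambda$ is $c$-thin for $\nu$, and so belongs to $I$. Let $S\subset S_0$ be given by Lemma~\ref{lem:two} with $J=I$. Each $W_k$ is $\e$-thin for $\lambda$ for every $\e>0$. Therefore every subset of $A$ on which $f$ is bounded belongs to $\bigcap_{\e>0}I_\e(\lambda)$, and the sets provided by the first step contradict the choice of $S$.
\end{proof}

\subsection{Ultrafilters and topologies}

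We regard a family $U=(U_\alpha)_{\alpha<\kappa}$ of non-principal ultrafilters on $\kappa$ as a system of two-valued measures. Its thin and thick sets do not depend on $c\in(0,1]$.

\begin{proposition}\label{prop:ultra}
If $I_c(\nu)$ is proper, then there is a family $U$ of non-principal ultrafilters such that $I_1(U)$ is proper.
\end{proposition}

\begin{proof}
Let $J\supset I_c(\nu)$ be given by Proposition~\ref{prop:sat}. In this proof, null and positive refer to $J$.

For each rational $q>0$, take a maximal antichain $\mathscr D_q$ each of whose members either is $q$-thin or has no positive $q$-thin subset. Every positive set has a positive subset of one of these two kinds, so every positive set meets some member of $\mathscr D_q$ in a positive set. Since $|\mathscr D_q|\leq\kappa$ and $J$ is $\kappa$-complete, we may assume that $\mathscr D_q$ is disjoint. Let $D_q(\alpha)$ be the member of $\mathscr D_q$ containing $\alpha$, or $\kappa$ if there is none. Enumerate the positive rationals as $(q_i)$ and define
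\[
P_n(\alpha):=\bigcap_{i\leq n}D_{q_i}(\alpha),\qquad\bar\nu_\alpha(B):=\lim_n\nu_\alpha(B\cap P_n(\alpha)).
\]
Then $\bar\nu$ is a system.

We claim that, for $B\subset\kappa$ and $t>0$, every positive $T\subset\{\alpha\in B:\bar\nu_\alpha(B)<t\}$ has a positive subset which is $t$-thin for $\nu$. Indeed, for some $n$, the set of $\alpha\in T$ with $\nu_\alpha(B\cap P_n(\alpha))<t$ is positive. It has a positive subset $T'$ on which $P_n(\alpha)$ is a constant set $P$. Since $T'\subset B\cap P$, the set $T'$ is $t$-thin.

Taking $B=\kappa$ and $t=c$, we see that $\bar\nu_\alpha(\kappa)\geq c$ outside a null set. Next, for $B\subset\kappa$ and rational $q>0$, the set
\[
T:=\{\alpha\in B:\bar\nu_\alpha(B)<q\leq\bar\nu_\alpha(\kappa)\}
\]
is null. Otherwise it has a positive $q$-thin subset, which meets some $D\in\mathscr D_q$ in a positive set. Then $D$ must be $q$-thin, and any $\alpha\in T\cap D$ satisfies $\bar\nu_\alpha(\kappa)\leq\nu_\alpha(D)<q$, which is absurd.

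Consequently, for every $B$, we have $\bar\nu_\alpha(B)=\bar\nu_\alpha(\kappa)>0$ for all $\alpha\in B$ outside a null set. If $\bar\nu_\alpha\neq0$, let $U_\alpha$ be an ultrafilter containing all sets of full $\bar\nu_\alpha$-measure; it is non-principal. Otherwise let $U_\alpha$ be any non-principal ultrafilter. Every thin set for $U$ is null, so $I_1(U)\subset J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\implies$(ii) is trivial, and (iii)$\implies$(i) is Proposition~\ref{prop:suff}. Consider the auxiliary statement
\begin{itemize}
\item[($*$)] $I_1(U)$ is proper for some family $U$ of non-principal ultrafilters.
\end{itemize}
Propositions~\ref{prop:system} and~\ref{prop:ultra} give (ii)$\implies$($*$). For (iv)$\implies$($*$), identify the space with $\kappa$ and let $U_\alpha$ be a non-principal ultrafilter converging to $\alpha$. Then thin sets have empty interior, so $I_1(U)$ is proper. If $\kappa=\aleph_1$, then (v)$\implies$(iv): a partition into countably many sets with empty interior defines a nowhere continuous integer-valued function.

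It remains to deduce (iii), (iv) and (v) from ($*$). Put $I:=I_1(U)$. The thick sets, together with $\emptyset$, form a topology on $\kappa$ without isolated points. By Lemma~\ref{lem:basic}(a) with $c=\e=1/2$, every set with empty interior is null. In particular, $B\setminus B^\circ$ is null for every $B$.

Let $W$ be the union of a maximal disjoint family of non-empty open null sets. By Lemma~\ref{lem:basic}(b), $W$ is null. Let $\mathscr A$ be a small algebra separating the points of $\kappa$, and let $N:=\bigcup_{B\in\mathscr A}(B\setminus B^\circ)$, which is null. Let $\Omega$ be the interior of $\kappa\setminus(W\cup N)$. Its complement is null, so $|\Omega|=\kappa$. The open subspace $\Omega$ has no isolated points, and it is Hausdorff because it misses $N$. It is positive, so it is not a union of $\mu$ sets with empty interior. This proves (iv).

If $g:\Omega\to\mathbb R$, then $g$ is continuous at every point outside the countably many null sets $B\setminus B^\circ$, where $B$ is $\{g<q\}$ or $\{g>q\}$ and $q\in\mathbb Q$. This proves (v).

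Finally, the non-empty open subsets of $\Omega$ are positive, by the choice of $W$. So for $\alpha\in\Omega$ there is an ultrafilter $V_\alpha$ which is disjoint from $I$ and contains all neighbourhoods of $\alpha$. For $\alpha\notin\Omega$, let $V_\alpha$ be any ultrafilter disjoint from $I$. Then $B\in V_\alpha$ for all $\alpha\in B^\circ\cap\Omega$, so $(V_\alpha)$ satisfies \eqref{eq:lift}. This proves (iii).
\end{proof}

\section{Connections with large cardinals}\label{sec:large}

Let us write $\mathsf R(\kappa)$ for statement (i) of Theorem~\ref{thm:main}. We shall combine that theorem with the following known results.
\begin{itemize}
\item[(1)] If an uncountable $\kappa$ carries a proper $\kappa$-complete saturated ideal, then there is an inner model with a measurable cardinal. In particular $V\neq L$ (see \cite[Chapter 22]{Jech}).
\item[(2)] If ZFC is consistent with such an ideal on $\omega_1$, then it is consistent with a Woodin cardinal (Steel \cite[Section 7]{Ste}, Jensen and Steel \cite{JS}).
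\item[(3)] If ZFC is consistent with infinitely many Woodin cardinals, then it is consistent that the non-stationary ideal on $\omega_1$ is dense (Woodin \cite[Chapter 6]{Woo}).
\item[(4)] If ZFC is consistent with a huge cardinal, then it is consistent that $\mu^+$ carries a proper $\mu^+$-complete dense ideal for every infinite regular $\mu$ (Eskew and Hayut \cite{EH}).
\end{itemize}

\begin{corollary}\label{cor:large}
Let $\kappa$ be an uncountable successor cardinal.
\begin{itemize}
\item[(a)] $\mathsf R(\kappa)$ implies that $\kappa$ carries a proper $\kappa$-complete saturated ideal. In particular, it fails if there is no inner model with a measurable cardinal.
\item[(b)] The consistency of $\mathrm{ZFC}+\mathsf R(\aleph_1)$ implies that of a Woodin cardinal, and follows from that of infinitely many Woodin cardinals.
\item[(c)] Relative to a huge cardinal, it is consistent that $\mathsf R(\mu^+)$ holds for all infinite regular $\mu$ simultaneously.
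\end{itemize}
\end{corollary}

\begin{proof}
A lifting sends an antichain to a family of pairwise disjoint non-empty subsets of $\kappa$, so an ideal with a lifting is saturated. Hence (a) and the first half of (b) follow from Theorem~\ref{thm:main}, (1) and (2). The rest follows from Example~\ref{ex:dense}, Proposition~\ref{prop:suff}, (3) and (4).
\end{proof}

Thus, assuming that infinitely many Woodin cardinals are consistent, ZFC does not decide whether every Banach space containing $c_0(\omega_1)$ admits an equivalent $\SQ{\aleph_1}$ norm.

Our proof of necessity uses that $\kappa$ is a successor, and we make no claim about $\mathsf R(\kappa)$ at limit cardinals beyond Proposition~\ref{prop:suff}. We also leave the following open.

\begin{question}
What is the exact consistency strength of $\mathsf R(\aleph_1)$? Is it consistent that $\mathsf R(\kappa)$ holds for every infinite $\kappa$?
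\end{question}

\section{Parametric renormings}\label{sec:param}

Following \cite[Definition 6.1]{ACLLR}, a norm is $\PSQ\kappa$ if, for every $s\in(0,1)$ and every set $A$ of fewer than $\kappa$ unit vectors, there is a unit vector $w$ with $\nn{x\pm sw}\leq1$ for all $x\in A$. Such a norm is in particular $<\kappa$-almost square ($\ASQ\kappa$). For $\kappa=\aleph_0$, this property characterises the containment of $c_0$ up to renorming \cite[Theorem 6.8]{ACLLR}. We extend that result to uncountable cardinals, using only cardinal arithmetic. A telescoping sum takes the place of the lifting.

\begin{lemma}\label{lem:tele}
Let $\kappa$ be uncountable with $2^{<\kappa}=\kappa$. There is an operator $D$ on $\ell_\infty(\kappa)$, of norm at most $2$ and equal to the identity on $c_0(\kappa)$, with the following property. For every $n\geq1$ and every $A\subset\ell_\infty(\kappa)$ with $|A|<\kappa$, there is $F\subset\kappa$ with $|F|=n$ and
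\[
\Big|\sum_{\alpha\in F}Dy(\alpha)\Big|\leq2\|y\|_\infty\quad\text{for all $y\in A$.}
\]
\end{lemma}

\begin{proof}
Consider the families of fewer than $\kappa$ infinite subsets of some $\beta<\kappa$ which are closed under finite intersections. There are $2^{<\kappa}=\kappa$ of them. Extend each one to a non-principal ultrafilter on $\kappa$, and list these ultrafilters as $(U_\alpha)_{\alpha<\kappa}$, each appearing $\kappa$ times. Put $Dy(\alpha):=y(\alpha)-\lim_{U_\alpha}y$.

Given $A$, let $\mathscr A$ be the algebra generated by the sets $\{y<q\}$, for $y\in A$ and $q\in\mathbb Q$. Call $\alpha$ \emph{good} if $B\cap\alpha$ is infinite whenever $\alpha\in B\in\mathscr A$. Each $B$ rules out at most countably many points, so fewer than $\kappa$ points are not good. If $\alpha$ is good, then some listed ultrafilter $U$ contains $\{B\cap\alpha:\alpha\in B\in\mathscr A\}$, and hence $\lim_Uy=y(\alpha)$ for all $y\in A$.

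We can therefore choose distinct good points $\alpha_1,\dots,\alpha_n$ such that $\lim_{U_{\alpha_{k+1}}}y=y(\alpha_k)$ for all $y\in A$ and $k<n$. Then $\sum_{k\leq n}Dy(\alpha_k)=y(\alpha_n)-\lim_{U_{\alpha_1}}y$.
\end{proof}

\begin{theorem}\label{thm:param}
Let $\kappa$ be uncountable with $2^{<\kappa}=\kappa$; under GCH, this is any uncountable cardinal. A Banach space $X$ contains an isomorphic copy of $c_0(\kappa)$ if, and only if, it admits an equivalent $\PSQ\kappa$ norm.
\end{theorem}

\begin{proof}
That such a norm yields a copy of $c_0(\kappa)$ is shown after \cite[Theorem 6.8]{ACLLR}. Conversely, let $T:X\to\ell_\infty(\kappa\times\kappa)$ be an operator of norm at most $1$ which maps a subspace $E$ isomorphically onto $c_0(\kappa\times\kappa)$. Denote by $T_\xi x\in\ell_\infty(\kappa)$ the $\xi$-th row of $Tx$. Fix positive integers $n(\xi)$, for $\xi<\kappa$, taking each value $\kappa$ times. With $D$ as in Lemma~\ref{lem:tele}, put
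\[
\nn x:=10\|x\|_{X/E}\vee\tfrac12\|Tx\|_\infty\vee\bigvee_{\xi<\kappa}\ \bigvee_{|G|=n(\xi)}\frac1{n(\xi)}\Big|\sum_{\alpha\in G}DT_\xi x(\alpha)\Big|.
\]
As in Proposition~\ref{prop:suff}, this is an equivalent norm.

Let $A$ be a set of fewer than $\kappa$ unit vectors for this norm. By convexity it suffices to consider $s\in[1/2,1)$. Choose $n$ with $sn+1/4\leq n$. Each $x\in A$ is within $\|\cdot\|$-distance $1/8$ of an element of $E$, whose image under $T$ has countable support. Hence there is $\xi$ with $n(\xi)=n$ and $\|T_\xi x\|_\infty\leq1/8$ for all $x\in A$. Apply Lemma~\ref{lem:tele} to $T_\xi(A)$ to obtain $F$, and let $w\in E$ satisfy $Tw=\chi_{\{\xi\}\times F}$. Then $\nn w=1$.

Fix $x\in A$ and put $y:=T_\xi x$. Passing from $x$ to $x\pm sw$ changes only the terms that involve row $\xi$, and $\frac12\|y\pm s\chi_F\|_\infty\leq1$. Let $|G|=n$ and $j:=|G\setminus F|$. Since $\|Dy\|_\infty\leq1/4$,
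\[
\Big|\sum_{\alpha\in G}D(y\pm s\chi_F)(\alpha)\Big|\leq\Big|\sum_{\alpha\in F}Dy(\alpha)\Big|+\frac j2+s(n-j)\leq\frac14+sn\leq n.
\]
Therefore $\nn{x\pm sw}\leq1$.
\end{proof}

\begin{remark}
Under CH, every Banach space containing $c_0(\omega_1)$ thus admits an equivalent $\ASQ{\aleph_1}$ norm. By Corollary~\ref{cor:large}, the same assertion for $\SQ{\aleph_1}$ norms has at least the consistency strength of a Woodin cardinal.
\end{remark}

\end{document}
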